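\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fh}{\mathfrak h}
\newcommand{\HS}{\mathfrak S_2}
\newcommand{\bC}{\mathbf C}
\newcommand{\tX}{\tilde X}
\newcommand{\KS}{\mathrm{KS}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Jacobi Flows with Arbitrary Poles and the Killip--Simon Sum Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the Jacobi flow on SMP and GMP matrices to commuting flows on the matrices of orthogonal rational functions with arbitrary poles, and prove an exact sum rule with nonnegative terms on every finite system of intervals. If the poles do not accumulate at the endpoints of the intervals, the Killip--Simon conditions are equivalent to a magic formula modulo the Hilbert--Schmidt class. For unrestricted poles this formula implies the same conditions with the exponents $1$ and $2$ in place of $1/2$ and $3/2$, and these exponents are sharp.
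\end{abstract}

Killip and Simon \cite{KS} described the spectral measures of Hilbert--Schmidt perturbations of the free Jacobi matrix; the periodic case is treated in \cite{DKS}. For two arbitrary intervals, Eichinger, Puchhammer and Yuditskii \cite{EPY} introduced the Jacobi flow on SMP matrices, found its explicit form, and showed in their Main Lemma that it decreases the Killip--Simon functional. Yuditskii \cite{Yu} extended this to GMP matrices and solved the Killip--Simon problem for every finite system of intervals. These matrices come from rational functions whose poles run periodically through a finite real set adapted to the spectrum. Other periodic real poles are studied in \cite{ELY}.

Here the poles form an arbitrary sequence. They may be real or complex, and may approach the spectrum or lie on it. In this generality we construct the flows (Theorem \ref{flow}), prove the Main Lemma for all of them (Lemma \ref{main}, Corollary \ref{mono}), and obtain a sum rule (Theorem \ref{sum}). Theorem \ref{hs} gives the corresponding Killip--Simon theorem, and the sharp statement that replaces it when the poles reach the endpoints.

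The matrix structure of orthogonal rational functions and the exchange of poles by rotations are known in numerical linear algebra \cite{VB,CMV}. For Szeg\H o theory with arbitrary poles see \cite{BKLO}. We take the step-by-step method and semicontinuity from \cite{KS}, the reduction to matrix measures from \cite{DKS}, and the function $\Delta$ with the determinant formula \eqref{detxi} from \cite{Yu}. An exponential representation is used in a similar way for block Jacobi matrices in \cite{Mi}.

\section{RMP Matrices and Jacobi Flows}

\subsection{RMP matrices: Functional Model}

All operators are bounded, scalar products are linear in the first argument, and $\|\cdot\|_2$ is the norm of the Hilbert--Schmidt class $\HS$. The point $\infty$ belongs to no spectrum.

Let $B$ be self-adjoint, with a cyclic vector $f$, in an infinite-dimensional space. We call $k\ne0$ a \emph{Weyl vector} at $\lambda\in\C$ if $(B-\lambda)k\in\C f$, and a Weyl vector at $\infty$ if $k\in\C f$. Consider the model in which $B$ is multiplication by $x$ and $f=1$. There a Weyl vector at a finite $\lambda$ is a multiple of $1/(x-\lambda)$, or of the indicator of $\{\lambda\}$ if $\lambda$ is a mass point. So it is unique up to a factor, and it exists if $\lambda\notin\spec_{\rm ess}B$. Since the spectral measure has infinite support,
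\begin{equation}\label{indep}
\text{$Bf$ and Weyl vectors at distinct points are linearly independent.}
\end{equation}

\begin{lemma}\label{step}
Let $v$ be a unit Weyl vector at $\lambda$, let $P$ be the projection onto $v^\perp$, and let $B'=PB|v^\perp$. Then $Pf$ and $PBv$ span a line $\C f'$, and $f'$ is cyclic for $B'$. Moreover, $P$ maps Weyl vectors of $(B,f)$ at $\mu\neq\lambda$ to Weyl vectors of $(B',f')$ at $\mu$.
\end{lemma}

\begin{proof}
The two vectors are linearly dependent by the definition of $v$. A $B'$-invariant subspace orthogonal to both is $B$-invariant and orthogonal to $f$, hence zero. The last claim follows from \eqref{indep} and
$(B'-\mu)Pk=P(B-\mu)k-\langle k,v\rangle PBv$.
\end{proof}

Let $\{e_n\}$ be the standard basis of $\ell^2(\mathbb Z_+)$ or $\ell^2(\mathbb Z)$. Let $Q_n$ be the projection onto $\fh_n=\overline{\spn}\{e_j:j\ge n\}$. For an operator $A$ we write $A_n=Q_nA|\fh_n$.

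\begin{definition}
A self-adjoint $A$, together with unit vectors $f_n\in\fh_n$, is an \emph{RMP matrix} (for Rational Moment Problem) if, for all $n$, the vector $f_n$ is cyclic for $A_n$ and
\[
Q_{n+1}f_n,\ Q_{n+1}Ae_n\in\C f_{n+1}.
\]
Its spectral measure $\sigma$ is that of $(A_0,f_0)$. The unit Weyl vector of $(A_n,f_n)$ at $\lambda$ is denoted by $k_n(\lambda)$.
\end{definition}

The vectors $e_n,A_ne_n,f_n$ lie in one plane. Hence $e_n$ is a Weyl vector at a unique point $\lambda_n\in\overline\C$, which we call the $n$-th \emph{pole} of $A$. The corner $Q_nA(1-Q_n)$ has its range in $\C f_n$. Applying $A_n-c$, we see that for finite $c\notin\spec A$
\begin{equation}\label{res}
Q_ng\in\C f_n\quad\Longrightarrow\quad Q_n(A-c)^{-1}g\in\C k_n(c).
\end{equation}

\begin{remark}
Let $\sigma$ be a probability measure with compact infinite support, and take any $\lambda_n\in\overline\C\setminus\operatorname{supp}\sigma$. Let $\pi_n=\prod(x-\lambda_j)$, the product over the finite $\lambda_j$ with $j<n$, and let $\mathcal L_n=\{P/\pi_n:\deg P<n\}$. Suppose that $\bigcup\mathcal L_n$ is dense in $L^2(\sigma)$, and choose unit vectors $e_n\in\mathcal L_{n+1}\ominus\mathcal L_n$.

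The space $\{P/\pi_n:\deg P\le n\}$ contains $\mathcal L_n$ with codimension one. It also contains $1$, $x\mathcal L_n$ and $(x-\lambda_n)e_n$ (or $e_n$, if $\lambda_n=\infty$). By Lemma \ref{step}, multiplication by $x$ is an RMP matrix with poles $\lambda_n$. Jacobi matrices have $\lambda_n\equiv\infty$, SMP matrices have poles $0,\infty,0,\infty,\dots$, and GMP matrices have periodic real poles.
\end{remark}

\subsection{Definition and basic properties of the flows}

\begin{lemma}\label{chain}
Let $K_n\subset\fh_n$ be subspaces of the same finite dimension such that $K_n\subset L_n:=\C e_n\oplus K_{n+1}$. Let $w_n$ be a unit vector in $L_n\ominus K_n$. Then $Ve_n=w_n$ defines an isometry, and $V\fh_n=\fh_n\ominus K_n$. In particular, $V$ is lower triangular.
\end{lemma}

\begin{proof}
By induction on $j>n$,
\[
K_n\oplus\C w_n\oplus\dots\oplus\C w_{j-1}=\spn\{e_n,\dots,e_{j-1}\}\oplus K_j,
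\]
all sums being orthogonal. Let $j\to\infty$.
\end{proof}

For $\lambda\notin\spec_{\rm ess}A$, Lemma \ref{step} gives $k_n(\lambda)=s_ne_n+t_nk_{n+1}(\lambda)$. Thus Lemma \ref{chain} applies to $K_n=\C k_n(\lambda)$.

\begin{definition}
The \emph{Jacobi flow at $\lambda$} is generated by
\[
\cJ_\lambda A=V_\lambda^*AV_\lambda,\qquad V_\lambda e_n=\bar t_ne_n-\bar s_nk_{n+1}(\lambda).
\]
Here matrices conjugate by a diagonal unitary are identified.
\end{definition}

\begin{theorem}\label{flow}
Let $A$ be an RMP matrix and $\lambda,\mu\notin\spec_{\rm ess}A$.
\begin{itemize}
\item[(i)] $\cJ_\lambda A$ is an RMP matrix with the same poles as $A$.
\item[(ii)] $\cJ_\lambda\cJ_\mu A=\cJ_\mu\cJ_\lambda A$.
\item[(iii)] $\cJ_\infty$ deletes the first row and column of the Jacobi matrix of $\sigma$.
\item[(iv)] Let $A$ be two-sided and $\lambda\notin\spec A$. If the $\lambda_n$ have a limit point outside $\spec A$ as $n\to-\infty$, then $V_\lambda$ is unitary.
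\end{itemize}
\end{theorem}

\begin{proof}
Lemma \ref{step} provides a cyclic vector $f_n'$ for the compression of $A$ to $V_\lambda\fh_n=\fh_n\ominus\C k_n(\lambda)$. If $\lambda_n\ne\lambda$, then $V_\lambda e_n$ is proportional to the projection of $e_n$ onto this space. If $\lambda_n=\lambda$, this space is $\fh_{n+1}$ and $V_\lambda e_n$ is proportional to $k_{n+1}(\lambda)$. In both cases $V_\lambda e_n$ is a Weyl vector at $\lambda_n$. Removing $L_n$ from $\fh_n$ in two steps, in either order, produces the cyclic vector that spans the projection of $\C f_n+A_nL_n$. So the step along $V_\lambda e_n$ takes $f'_n$ to $f'_{n+1}$, which proves (i).

For $\lambda\neq\mu$, both sides of (ii) correspond to the subspaces $\fh_n\ominus\spn\{k_n(\lambda),k_n(\mu)\}$. Item (iii) is Lemma \ref{step} with $v=f_0$.

For (iv), let $h$ be orthogonal to the range of $V_\lambda$, so that $Q_nh\in\C k_n(\lambda)$ for all $n$. Put $g=(A-\lambda)h$, or $g=h$ if $\lambda=\infty$. Then $Q_ng\in\C f_n$ for all $n$. By \eqref{res}, $Q_{n+1}(A-\lambda_n)^{-1}g=0$ for finite $\lambda_n\notin\spec A$, while $Q_{n+1}g=0$ if $\lambda_n=\infty$. Let $n\to-\infty$ along the given subsequence, multiplying by $\lambda_n$ if the limit point is $\infty$. We get $g=0$, so $h=0$.
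\end{proof}

\begin{remark}
For SMP matrices and $\lambda=\infty$ every second $t_n$ vanishes. Then $V_\infty$ is, up to signs, the product $\mathcal U(A)S$ of a block diagonal matrix and the shift that appears in \cite{EPY}.
\end{remark}

\section{The Killip--Simon Functional: Arbitrary Poles}

\subsection{The triangular isometry}

Let $E$ be a union of $d$ disjoint nondegenerate compact intervals, and let $\varrho(x)=\operatorname{dist}(x,\partial E)$. We write $\sigma\in\KS(E)$ if $\sigma$ is supported on $E\cup\{x_k\}$, where $x_k\notin E$, and
\begin{equation}\label{ks}
\int_E\varrho^{1/2}\log\sigma'\,dx>-\infty,\qquad \sum_k\varrho(x_k)^{3/2}<\infty .
\end{equation}
By \cite[Section 1.2]{Yu} there is a rational function
\[
\Delta(z)=\alpha+\sum_{c\in\bC}\alpha_c\varphi_c(z),\qquad
\varphi_c(z)=\frac1{c-z},\quad\varphi_\infty(z)=z,
\]
with $\alpha\in\mathbb R$, $\alpha_c>0$ and a set $\bC\subset\overline{\mathbb R}$ of $d$ poles, such that $E=\Delta^{-1}([-2,2])$. It maps each interval of $E$ increasingly onto $[-2,2]$.

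We fix any such $\Delta$ and assume $\bC\cap\spec A=\emptyset$. This is no restriction if $\spec_{\rm ess}A\subset E$. Indeed, composing $\Delta$ with an automorphism of the upper half-plane fixing $\pm2$ moves $\bC$ to $\Delta^{-1}(y)$, for any chosen $y\in\overline{\mathbb R}\setminus[-2,2]$. Put
\[
X=\Delta(A),\qquad K_n=\spn\{k_n(c):c\in\bC\}.
\]
These spaces have dimension $d$ and satisfy the hypothesis of Lemma \ref{chain}. From now on $w_n$ and $V$ refer to them; thus $V^*AV=\bigl(\prod_{c\in\bC}\cJ_c\bigr)A$. By \eqref{res}, the corner $Q_nX(1-Q_n)$ has its range in $K_n$. Hence $X_ne_n\in L_n$. Define
\[
p_n=\langle e_n,w_n\rangle,\qquad q_n=\langle Xe_n,w_n\rangle .
\]

\begin{lemma}\label{pq}
We have $(p_n,q_n)\ne(0,0)$ and $q_n/p_n=\Delta(\lambda_n)$.
\end{lemma}

\begin{proof}
Let $g=(A-\lambda_n)e_n$, or $g=e_n$ if $\lambda_n=\infty$, so that $Q_ng\in\C f_n$. For $c\in\bC\setminus\{\lambda_n\}$, the vector $(\varphi_c(A)-\varphi_c(\lambda_n))e_n$ is a multiple of $(A-c)^{-1}g$, or of $g$ if $c=\infty$. So $Q_n$ maps it into $K_n$. If $\lambda_n\notin\bC$, this gives $q_n=\Delta(\lambda_n)p_n$, and $p_n\neq0$ by \eqref{indep}.

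If $\lambda_n=c\in\bC$, then $p_n=0$, and it remains to show that $h=Q_n\varphi_c(A)e_n\notin K_n$. For $c=\infty$ this is \eqref{indep}. Otherwise $(A_n-c)h\in-e_n+\C f_n$. But $(A_n-c)K_n$ lies in the span of $f_n$, $A_nf_n$ and the $k_n(c')$ with $c'\in\bC\setminus\{c\}$. By \eqref{indep} this span does not contain $e_n$.
\end{proof}

Choose $\psi_n$ with $|\psi_n|\le1$ and $\psi_n+1/\psi_n=\Delta(\lambda_n)$; in particular $\psi_n=0$ if $\lambda_n\in\bC$. We normalize the phase of $w_n$ by
\begin{equation}\label{kappa}
q_n-xp_n=\kappa_n(1-\psi_nx+\psi_n^2),\qquad\kappa_n>0 .
\end{equation}

\subsection{Main Lemma}

Let $d\nu=\frac1{2\pi}\sqrt{4-x^2}\,dx$ on $[-2,2]$. Let $F(t)=\int_2^{|t|}\sqrt{u^2-4}\,du$ for $|t|>2$, and $F=0$ on $[-2,2]$. Below, $m$ denotes a probability measure on $[-2,2]$ whose density is a multiple of $(4-x^2)^s$, $s>0$. Its potential $U_m(y)=\int\log|y-x|\,dm(x)$ is $C^1$ on $\mathbb R$. Expanding the logarithm in powers of $\psi$ gives
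\begin{equation}\label{pot}
2\int\log|1-\psi x+\psi^2|\,d\nu=\Re\psi^2\quad(|\psi|\le1),\qquad
2U_\nu(t)=\frac{t^2}2-1-F(t).
\end{equation}

For a self-adjoint $X$ and a $d$-dimensional subspace $K$, let $\Xi$ be the $d\times d$ spectral measure of an orthonormal basis of $K$. Put
\begin{gather*}
Z_m(X,K)=-\int\log\det\Xi'\,dm,\\
H(X,K)=Z_\nu(X,K)+d\int\log\nu'\,d\nu+\tr F(X).
\end{gather*}
By Jensen's inequality, $H\in[0,\infty]$.

\begin{lemma}[Main Lemma]\label{main}
Let $e$ be a unit vector, and let $\hat X$ be the compression of $X$ to $e^\perp$. Let $\hat K\subset e^\perp$ be a $d$-dimensional subspace such that $L=\C e\oplus\hat K$ contains $K$ and $Xe$. For a unit vector $w\in L\ominus K$ put
\[
p=\langle e,w\rangle,\qquad q=\langle Xe,w\rangle,\qquad r=Xe-w-pe,
\]
and assume $(p,q)\neq(0,0)$. Then $H(X,K)=H(\hat X,\hat K)+\delta$, where
\begin{equation}\label{delta}
\delta=\|r\|^2-\tfrac12\langle r,e\rangle^2+2\Re q-2-\Re p^2-2\int\log|q-xp|\,d\nu
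\end{equation}
does not depend on the phase of $w$. With the normalization \eqref{kappa},
\begin{gather*}
\delta=\|r\|^2-\tfrac12\langle r,e\rangle^2+\Phi(\kappa,\psi),\\
\Phi(\kappa,\psi):=2(\kappa-1-\log\kappa)-(\kappa-1)^2\Re\psi^2\ \ge0 .
\end{gather*}
\end{lemma}

\begin{proof}
Let $h(z)=\langle(X-z)^{-1}e,e\rangle$. For almost every real $x$ we have $h=h(x+i0)\neq0,\infty$, and the limits
\[
S(k)=\lim_{\varepsilon\downarrow0}\frac\varepsilon\pi\|(X-x-i\varepsilon)^{-1}k\|^2,\qquad
\ell(k)=\langle(X-x-i0)^{-1}k,e\rangle
\]
exist for all $k\in L$. The vector $v=(X-x)e\in L$ satisfies $S(v)=0$ and $\ell(v)=1$. Hence the Gram determinant of the form $S$ on vectors $k_1,\dots,k_d$ is a fixed multiple of $|\det(k_1,\dots,k_d,v)|^2$, where $\det$ is taken in an orthonormal basis of $L$.

For an orthonormal basis of $K$ the Gram matrix is $\Xi'(x)$, and $|\det|=|\langle v,w\rangle|=|q-xp|$. For $k\perp e$ we have
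\begin{equation}\label{schur}
(\hat X-z)^{-1}k=(X-z)^{-1}\Big(k-\frac{\langle(X-z)^{-1}k,e\rangle}{h(z)}\,e\Big).
\end{equation}
So $\hat\Xi'(x)$ is the Gram matrix of the vectors $k_j-\ell(k_j)e/h$, where $\{k_j\}$ is an orthonormal basis of $\hat K$. These vectors span $\ker\ell$, which contains $v-e/h$. For them, therefore, $|\det|=1/|h|$. Thus
\begin{equation}\label{dens}
\det\Xi'(x)=|h(x+i0)|^2\,|q-xp|^2\det\hat\Xi'(x).
\end{equation}

Fix $T>\max(2,\|X\|)$ and let $\xi(t)=\frac1\pi\arg h(t+i0)\in[0,1]$. We use the exponential representation of $h$ and an associated functional:
\[
h(z)=\frac1{T-z}\exp\int_{-T}^T\frac{\xi(t)\,dt}{t-z},\qquad
\Lambda(\varphi):=\varphi(T)-\int_{-T}^T\varphi'\xi\,dt .
\]
Integrating $\log|h(x+i\varepsilon)|$ against $m$ and letting $\varepsilon\downarrow0$, we get $-\int\log|h|\,dm=\Lambda(U_m)$. By \eqref{dens},
\begin{equation}\label{Zstep}
Z_m(X,K)=Z_m(\hat X,\hat K)+2\Lambda(U_m)-2\int\log|q-xp|\,dm .
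\end{equation}
By \eqref{schur}, the trace of $(X-z)^{-1}-(\hat X-z)^{-1}\oplus0$ equals $h'/h=\Lambda((\cdot-z)^{-1})$. Expanding at infinity gives Krein's formula
\begin{equation}\label{krein}
\Lambda(\varphi)=\tr[\varphi(X)-\varphi(\hat X)\oplus0]\quad\text{for polynomials }\varphi .
\end{equation}
In particular $\Lambda(1)=1$ and $\Lambda(t^2)=2\|Xe\|^2-\beta^2$, where $\beta=\langle Xe,e\rangle$.

We also have $\tr F(X)=\tr F(\hat X)+\Lambda(F)$. Both traces are infinite unless the essential spectrum lies in $[-2,2]$. In that case, note that the Schur complement of $\hat X-t$ in $X-t$ is $1/h(t)$. So for almost every $t>2$, the operator $X$ has $1-\xi(t)$ more eigenvalues above $t$ than $\hat X$. For almost every $t<-2$ it has $\xi(t)$ more eigenvalues below $t$. Integrating against $|F'|$ proves the claim.

Together with \eqref{pot} and \eqref{Zstep}, this gives $H(X,K)=H(\hat X,\hat K)+\delta$ with
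\[
\delta=\|Xe\|^2-\tfrac12\beta^2-1-2\int\log|q-xp|\,d\nu .
\]
Now $\langle r,e\rangle=\beta-2\Re p$, and expanding the square yields
\[
\|r\|^2-\tfrac12\langle r,e\rangle^2=\|Xe\|^2-\tfrac12\beta^2+1-2\Re q+\Re p^2 .
\]
This proves \eqref{delta}. Substituting $p=\kappa\psi$ and $q=\kappa(1+\psi^2)$, and using \eqref{pot}, we obtain $\Phi$. Finally, $|p|\le1$ gives $\Re\psi^2\le\min(1,\kappa^{-2})$, whereas $2(\kappa-1-\log\kappa)\ge(\kappa-1)^2\min(1,\kappa^{-1})$. So $\Phi\geq0$.
\end{proof}

\begin{corollary}\label{mono}
Under the assumptions of Theorem \ref{flow}(iv), the functional $H_+(A)=H(X_0,K_0)$ satisfies
\[
H_+(A)=H_+(\cJ_\lambda A)+\delta,\qquad\delta\ge0,
\]
where $\delta$ is given by \eqref{delta} for $(X_0,K_0)$ and $e=k_0(\lambda)$.
\end{corollary}

\begin{proof}
In the basis $\dots,e_{-1},k_0(\lambda),V_\lambda e_0,V_\lambda e_1,\dots$ the operator $A$ is again an RMP matrix. Apply Lemmas \ref{pq} and \ref{main} at the vector $k_0(\lambda)$.
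\end{proof}

For SMP matrices and $\lambda=\infty$ this is the counterpart of the Main Lemma of \cite{EPY}, whose functional also includes half of the contribution of the corner block.

\subsection{The sum rule}

From now on $A$ is one-sided. The space $K_0\subset L^2(\sigma)$ is spanned by the functions $u_c=\sqrt{\alpha_c}/(c-x)$, $c\in\bC$, where $u_\infty=\sqrt{\alpha_\infty}$. Let $\Gamma$ be their Gram matrix. Since
\[
\sum_cu_c(x)u_c(x')=\frac{\Delta(x)-\Delta(x')}{x-x'},
\]
the vectors $(u_c(x))_c/\sqrt{\Delta'(x)}$, $x\in\Delta^{-1}(y)$, are orthonormal. Hence the spectral measure $\Xi$ of $(X,K_0)$ satisfies
\begin{equation}\label{detxi}
\det\Xi'(y)=\frac1{\det\Gamma}\prod_{\Delta(x)=y}\sigma'(x),\qquad y\in[-2,2].
\end{equation}
So $H(X,K_0)$ is infinite if $\spec_{\rm ess}A\not\subset E$, and otherwise it equals
\[
H(\sigma):=\log\det\Gamma+\int_E\log\frac{\nu'(\Delta)}{\sigma'}\;\nu'(\Delta)\Delta'\,dx+\sum_kF(\Delta(x_k)).
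\]
In the first case we put $H(\sigma)=\infty$. Since $\Delta'>0$ on $E$, we see that $H(\sigma)<\infty$ if and only if $\sigma\in\KS(E)$.

\begin{theorem}\label{sum}
For every one-sided RMP matrix, with equality in $[0,\infty]$,
\[
H(\sigma)=\frac12\|\Delta(A)-V-V^*\|_2^2+\sum_{n\ge0}\Phi(\kappa_n,\psi_n).
\]
All terms on the right are nonnegative. In particular, the right side is finite if and only if $\sigma\in\KS(E)$.
\end{theorem}

We first recall the semicontinuity of the entropy, cf.\ \cite{KS,DKS}.

\begin{lemma}\label{lsc}
If $X^N\to X$ strongly, then $Z_m(X,K)\le\liminf Z_m(X^N,K)$, and the same holds for $H$.
\end{lemma}

\begin{proof}
Up to an additive constant, $Z_m$ is the supremum of
\[
-\sum_Im(I)\log\det\frac{\Xi(I)}{m(I)}
\]
over finite partitions into intervals $I$ whose endpoints carry no $\Xi$-mass. One inequality is Jensen's. The other follows from Lebesgue differentiation and Fatou's lemma, since $\log_+$ of an $L^1$-bounded family is uniformly integrable. Each such sum passes to the limit. For $\tr F(X)$ apply Fatou's lemma to the diagonal entries.
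\end{proof}

\begin{proof}[Proof of Theorem \ref{sum}]
Put
\begin{equation}\label{YN}
\tX=V+V^*,\quad Y=X-\tX,\quad Y_N=Y-Q_NYQ_N,\quad X^N=\tX+Y_N .
\end{equation}
Lemma \ref{main} applies to $(X_n,K_n)$ and $e_n$, with
\[
r_n=X_ne_n-w_n-p_ne_n=Q_nYe_n .
\]
Thus $\sum(\|r_n\|^2-\frac12\langle r_n,e_n\rangle^2)=\frac12\|Y\|_2^2$, and the right side of the sum rule is $\sum\delta_n$. Since $H(X_N,K_N)\ge0$, we have $H(\sigma)\ge\sum\delta_n$.

Conversely, $X^N$ has the same vectors $r_n$ for $n<N$, and its compression to $\fh_N$ is $V_N+V_N^*$. Here $V_N$ is an isometry with $\ker V_N^*=K_N$. So this compression has norm at most $2$ and $\Xi=\nu I$, whence its functional $H$ vanishes. Therefore $H(X^N,K_0)=\sum_{n<N}\delta_n$. As $X^N\to X$ strongly, Lemma \ref{lsc} completes the proof.
\end{proof}

\begin{remark}
For a Jacobi matrix and $\Delta(z)=z$, the isometry $V$ is the shift $S$, the $\psi_n$ vanish, and the $\kappa_n$ are the off-diagonal entries. This is the $P_2$ sum rule of \cite{KS}. If the poles run periodically through $\bC$, then $V=S^d$ up to phases, as in \cite{EPY,Yu}.
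\end{remark}

\section{The Magic Formula modulo Hilbert--Schmidt Operators}

\subsection{Poles away from the endpoints}

\begin{definition}
A one-sided RMP matrix $A$ has \emph{property} (M) if there is a lower triangular isometry $W$ with $\dim\ker W^*=d$ such that
\[
\Delta(A)-W-W^*\in\HS .
\]
\end{definition}

\begin{theorem}\label{hs}
Let $A$ be a one-sided RMP matrix with poles $\lambda_n$.
\begin{itemize}
\item[(i)] If $\sigma\in\KS(E)$, then $A$ has property {\rm(M)}.
\item[(ii)] If no point of $\partial E$ is a limit point of $\{\lambda_n\}$, then {\rm(M)} is equivalent to $\sigma\in\KS(E)$.
\item[(iii)] For arbitrary poles, {\rm(M)} implies $\spec_{\rm ess}A=E$ and
\begin{equation}\label{weak}
\int_E\varrho\,\log\sigma'\,dx>-\infty,\qquad\sum_k\varrho(x_k)^2<\infty .
\end{equation}
\item[(iv)] Both exponents in \eqref{weak} are sharp. For every $E$, any distinct points $x_k\notin E\cup\bC$ that tend to an endpoint and satisfy $\sum\varrho(x_k)^2<\infty$ are the eigenvalues outside $E$ of a matrix with property {\rm(M)}. Its poles accumulate only at this endpoint and at $\infty$. For $E=[-2,2]$ and every $s<1$ there is a matrix with property {\rm(M)} and $\int_E\varrho^s\log\sigma'\,dx=-\infty$.
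\end{itemize}
\end{theorem}

Item (i) follows from Theorem \ref{sum} with $W=V$. For the rest we first replace $W$ by $V$.

\begin{lemma}\label{WV}
If {\rm(M)} holds, then $V-W\in\HS$ for a suitable choice of the phases of the $w_n$.
\end{lemma}

\begin{proof}
Let $B=X-W-W^*$. The space $\fh_n\ominus W\fh_n$ has dimension $d$. For $k$ in this space,
\[
(1-Q_n)Xk=W^*k+(1-Q_n)Bk .
\]
Both $\|(1-WW^*)Q_n\|$ and $\|BQ_n\|$ tend to zero, so this vector has norm at least $\frac12\|k\|$ for large $n$. The operator $(1-Q_n)X$ vanishes on $\fh_n\ominus K_n$, and $\dim K_n=d$. Hence it is bounded below by $\frac12$ on $K_n$ as well.

Since $(1-Q_n)XWe_n=(1-Q_n)BWe_n$, the projection of $We_n$ onto $K_n$ has norm at most $2\|BWe_n\|$. Since $X_ne_n$ and $e_n$ lie in $L_n$, the distance from $We_n$ to $L_n$ is at most $\|Be_n\|$. So the distances from $We_n$ to $\C w_n=L_n\ominus K_n$ are square summable.
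\end{proof}

Assume (M), use these phases instead of \eqref{kappa}, and keep the notation \eqref{YN}. Then $Y\in\HS$ and $\sum\|r_n\|^2<\infty$. Put
\[
b_n=\langle r_n,e_n\rangle\in\mathbb R,\qquad\eta_n=\langle r_n,w_n\rangle=q_n-1-p_n^2 .
\]
Let $G(y)=\int(y-x)^{-1}dm(x)$. The function $g(p)=G(p+1/p)/p$ is analytic for $|p|<1$ and continuous for $|p|\le1$. Consider the finite quantities
\[
R_n=\int\log|q_n-xp_n|\,dm-\int\log|1+p_n^2-xp_n|\,dm-\Re(g(p_n)\eta_n).
\]
If $|p_n|\le\frac12$ and $n$ is large, then $R_n=O(|\eta_n|^2)$ by Taylor's formula.

If $|p_n|>\frac12$, put $y_n=p_n+1/p_n$ and $\theta_n=\eta_n/p_n$. Then $R_n$ is the first order Taylor remainder of $U_m$ on the segment from $y_n$ to $y_n+\theta_n=\Delta(\lambda_n)$. Off $[-2,2]$, the second derivative of $U_m$ in the direction $\theta$ is $\Re(G'\theta^2)$. Across $[-2,2]$ the normal derivative jumps upwards, which can only increase the remainder. This also applies to $y_n\in[-2,2]$, with either one-sided value of $G$. Consequently
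\begin{equation}\label{Rn}
R_n\ge-|\theta_n|^2\int_0^1(1-t)\,|G'(y_n+t\theta_n)|\,dt .
\end{equation}

\begin{proof}[Proof of Theorem \ref{hs}(ii)]
Take $m=\nu$. Then $g=1$, and by \eqref{pot} and \eqref{delta},
\[
\delta_n=\|r_n\|^2-\tfrac12b_n^2-2R_n .
\]
The derivative of $G(y)=\frac12(y-\sqrt{y^2-4})$ is bounded away from the points $\pm2$. For large $n$ the numbers $\Delta(\lambda_n)$ stay away from $\pm2$, and $\theta_n\to0$. By \eqref{Rn}, $\delta_n\le C\|r_n\|^2$ for large $n$. Hence $H(\sigma)=\sum\delta_n<\infty$.
\end{proof}

\subsection{Poles approaching the endpoints}

For the weight in \eqref{weak}, $G'$ has logarithmic singularities at $\pm2$, so the bounds \eqref{Rn} need not be summable. The loss is cancelled by the trace term, by means of the next lemma.

For self-adjoint $Y\in\HS$ let $\omega$ be the measure on $\mathbb R^2$ given by
\[
\omega(I\times I')=\|1_I(\tX+Y)\,Y\,1_{I'}(\tX)\|_2^2 .
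\]
It is the joint spectral measure of the vector $Y\in\HS$ for left multiplication by $\tX+Y$ and right multiplication by $\tX$. Its mass is $\|Y\|_2^2$.

\begin{lemma}\label{edge}
Let $V$ be a lower triangular isometry with $\langle e_n,Ve_n\rangle=p_n$, and let $\tX=V+V^*$. Let $Y=Y^*\in\HS$, $b_n=\langle Ye_n,e_n\rangle$ and $\varepsilon_n\ge\max(|1-p_n|^2,|b_n|)$. Then, with an absolute constant $C$,
\[
\sum_nb_n^2\log_+\frac1{\varepsilon_n}\le\int\log_+\frac1{\max(|x-2|,|x'-2|)}\,d\omega(x,x')+C\|Y\|_2^2 .
\]
\end{lemma}

\begin{proof}
Let $P_s$ and $\tilde P_s$ be the spectral projections of $\tX+Y$ and $\tX$ for $[2-s,2+s]$. Write $s=(1-\zeta)^2/\zeta$ with $0<\zeta<1$. Then $2+s-\tX=\zeta^{-1}(1-\zeta V^*)(1-\zeta V)$, so
\[
s\langle(2+s-\tX)^{-1}e_n,e_n\rangle=(1-\zeta)^2\|(1-\zeta V^*)^{-1}e_n\|^2
\ge\frac{(1-\zeta)^2}{|1-\zeta p_n|^2}\ge1-\frac{2|1-p_n|}{1-\zeta}.
\]
The function $s/(2+s-x)$ is at most $1$ for $x\le2$ and at most $\frac12$ for $x<2-s$. Also $\tilde P_s=1$ for $s\ge4$. Hence
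\begin{equation}\label{tail}
\|(1-\tilde P_s)e_n\|^2\le C(\varepsilon_n/s)^{1/2},\qquad s>0 .
\end{equation}

Let $s$ and $t$ run over the integer powers of $2$. The maps $\mathcal P_s:B\mapsto P_sB\tilde P_s$ form an increasing family of orthogonal projections in $\HS$. Let $D_t=\diag(b_n1_{\{\varepsilon_n\le t\}})$. Since $\langle Y,D_t\rangle=\|D_t\|_2^2$ and $\|\mathcal P_tY-D_t\|_2^2\ge0$,
\[
\|D_t\|_2^2\le\|\mathcal P_tY\|_2^2+2|\langle(1-\mathcal P_t)Y,D_t\rangle| .
\]
Sum over $t\le\frac12$ and multiply by $\log 2$. This gives the lemma, provided that
\begin{equation}\label{err}
\sum_t\sum_{s\ge t}\|(\mathcal P_{2s}-\mathcal P_s)Y\|_2\,\|(1-\mathcal P_s)D_t\|_2\le C\|Y\|_2^2 .
\end{equation}

For $s\ge t$, the bound $\|D_t\|\le t$ and \eqref{tail} give
\begin{align*}
\|(1-\mathcal P_s)D_t\|_2&\le\|(1-P_s)D_t\|_2+\|(1-\tilde P_s)D_t\|_2\\
&\le2\|(1-\tilde P_{s/2})D_t\|_2+t\,\|(1-P_s)\tilde P_{s/2}\|_2\ \le\ C(t/s)^{1/8}\gamma_s,
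\end{align*}
where
\[
\gamma_s^2=\sum_{\varepsilon_n\le s}b_n^2(\varepsilon_n/s)^{1/4}+s^2\|(1-P_s)\tilde P_{s/2}\|_2^2 .
\]
The operator $B=(1-P_s)\tilde P_{s/2}$ solves $(\tX+Y)B-B\tX=(1-P_s)Y\tilde P_{s/2}$. The two spectral sets involved are separated, so the solution is unique, and
\[
\|B\|_2^2=\int_{|x-2|>s,\ |x'-2|\le s/2}\frac{d\omega}{(x-x')^2}\le4\int_{|x-2|>s}\frac{d\omega}{(x-2)^2}.
\]
Summing geometric series, we get $\sum_s\gamma_s^2\le C\|Y\|_2^2$. Now \eqref{err} follows by summing first over $t\le s$ and then applying the Cauchy--Schwarz inequality in $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hs}(iii)]
Since $\|\tX\|\le2$ and $Y\in\HS$, we have $\spec_{\rm ess}X\subset[-2,2]$. The orthonormal eigenvectors $\chi_k$ of $A$ at $x_k$ satisfy $|\Delta(x_k)|-2\le|\langle Y\chi_k,\chi_k\rangle|$. This proves $\sum\varrho(x_k)^2<\infty$.

Take $dm=\frac3{32}(4-x^2)\,dx$ and write $U=U_m$. By \eqref{detxi} and Lemma \ref{lsc}, it remains to bound $Z_m(X^N,K_0)$ from above. All constants below are independent of $N$, and we fix $T>2+\|Y\|_2$. On bounded sets,
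\begin{equation}\label{Gp}
G'(y)=\frac3{32}\Big(8-2y\log\frac{y+2}{y-2}\Big)=\frac38\log|y^2-4|+O(1).
\end{equation}

Apply \eqref{Zstep} $N$ times to $X^N$ and to $\tX$. Their compressions to $\fh_N$ coincide, and for $\tX$ the number $q_n$ is replaced by $1+p_n^2$. We obtain
\begin{equation}\label{Zdiff}
\tfrac12\big(Z_m(X^N,K_0)-Z_m(\tX,K_0)\big)=\Lambda^N(U)-\sum_{n<N}\big(R_n+\Re(g(p_n)\eta_n)\big).
\end{equation}
Here $Z_m(\tX,K_0)$ is finite, and $\Lambda^N$ is a continuous functional on $C^1[-T,T]$. By \eqref{krein}, $\Lambda^N(\varphi)=\tr[\varphi(X^N)-\varphi(\tX)]$ for polynomials.

Let $\omega$ be the measure associated with the finite rank operator $Y_N$. We need a second order trace formula, cf.\ \cite{Ko}:
\begin{equation}\label{second}
\Lambda^N(\varphi)=\tr\varphi'(\tX)Y_N+\int\!\!\int_0^1(1-t)\varphi''(x'+t(x-x'))\,dt\,d\omega .
\end{equation}
For polynomials it follows from
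\begin{gather*}
(X^N)^k-\tX^k=\sum_{i+j=k-1}(X^N)^iY_N\tX^j,\\
\tr\big[(X^N)^{i+1}Y_N\tX^j-(X^N)^iY_N\tX^{j+1}\big]=\int x^ix'^j\,d\omega .
\end{gather*}
It extends to $C^2$ functions by approximation. It then extends to $U$ by truncating $U''=\Re G'$ from below and using monotone convergence.

Put
\[
\varepsilon_n^\pm=\max(|1\mp p_n|^2,\|r_n\|),\qquad
l_n=\log_+\frac1{\varepsilon_n^+}+\log_+\frac1{\varepsilon_n^-}.
\]
By \eqref{Gp}, the inner integral in \eqref{second} for $\varphi=U$ is at most
\[
C-\frac3{16}\sum_\pm\log_+\frac1{\max(|x\mp2|,|x'\mp2|)} .
\]
Lemma \ref{edge}, applied to $(V,Y_N)$ and to $(-V,-Y_N)$, therefore gives
\begin{equation}\label{gain}
\Lambda^N(U)\le\tr U'(\tX)Y_N-\frac3{16}\sum_{n<N}b_n^2l_n+C .
\end{equation}

Next we compute the linear term. Write $pg(p)=\sum_{k\ge1}g_kp^k$, so that $U'(2\cos\vartheta)=\sum g_k\cos k\vartheta$. By \eqref{Gp} the derivative of $pg(p)$ is bounded in the disk, whence $\sum k^2g_k^2<\infty$. Let $\Pi=1-VV^*$. The recurrence for the Chebyshev polynomials $T_k$ gives
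\[
2T_k(\tX/2)=V^k+V^{*k}-\sum_{i+j=k-2}V^i\Pi V^{*j}.
\]
The operators $V^i\Pi V^{*j}$ are orthogonal in $\HS$, with squared norm $d$. Hence $U'(\tX)-\frac12\sum g_k(V^k+V^{*k})\in\HS$.

For $k\ge1$ we have $V^ke_n\in\fh_n\ominus K_n$, while $r_n\in\eta_nw_n+K_n$. So for $n<N$,
\[
\langle Y_Ne_n,V^ke_n\rangle=\eta_n\langle w_n,V^ke_n\rangle=\eta_np_n^{k-1},
\]
and the left side vanishes for $n\ge N$. Thus
\begin{equation}\label{lin}
\tr U'(\tX)Y_N=\sum_{n<N}\Re(g(p_n)\eta_n)+O(1).
\end{equation}

In view of \eqref{Zdiff}, \eqref{gain} and \eqref{lin}, it suffices to prove that for large $n$
\begin{equation}\label{loss}
R_n\ge-\frac3{16}b_n^2l_n-C\|r_n\|^2 .
\end{equation}
We may assume $|p_n|>\frac12$ and $\theta_n\neq0$, and we drop the index $n$. We have $|y\mp2|\ge|1\mp p|^2$, and for any $a\in\C$
\[
\int_0^1(1-t)\log_+\frac1{|a+t\theta|}\,dt\le\frac12\log_+\frac1{\max(|a|,|\theta|)}+C .
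\]
So \eqref{Rn} and \eqref{Gp} give
\[
R\ge-\frac3{16}|\theta|^2\sum_\pm\log_+\frac1{\max(|1\mp p|^2,|\theta|)}-C|\theta|^2 .
\]
Since $|\theta|\le2\|r\|$, the maximum is at least $\varepsilon^\pm|\theta|/(2\|r\|)$. Replacing it by $\varepsilon^\pm$ costs at most $|\theta|^2\log(2\|r\|/|\theta|)\le C\|r\|^2$.

Finally, $\eta=bp+\langle r-be,w\rangle$ and $r-be\perp e$. Hence
\[
|\theta-b|\le2\sqrt{1-|p|^2}\,\|r\|\le C(\varepsilon^\pm)^{1/4}\|r\| .
\]
As $\varepsilon^{1/4}\log_+(1/\varepsilon)$ is bounded, replacing $|\theta|^2$ by $b^2$ also costs at most $C\|r\|^2$. This proves \eqref{loss}, and hence \eqref{weak}. In particular $\sigma'>0$ almost everywhere on $E$, so $\spec_{\rm ess}A=E$.
\end{proof}

\begin{corollary}
Let $A$ and $B$ be one-sided RMP matrices with $A-B\in\HS$, and let the spectral measure of $A$ belong to $\KS(E)$. Then the spectral measure of $B$ satisfies \eqref{weak}, so the absolutely continuous spectrum of $B$ is $E$. This measure belongs to $\KS(E)$ if the poles of $B$ have no limit point in $\partial E$.
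\end{corollary}

\begin{proof}
Choose $\bC$ disjoint from both spectra. By the resolvent identity $\Delta(A)-\Delta(B)\in\HS$, so $B$ inherits property (M) from $A$.
\end{proof}

\subsection{Sharpness of the exponents}

\begin{proof}[Proof of Theorem \ref{hs}(iv)]
\emph{Eigenvalues.} Let $\sigma^\circ$ be the normalized Lebesgue measure on $E$, with orthonormal polynomials $P_k$. By (i), its Jacobi matrix has property (M) with some isometry $W^\circ$. Let $\sigma$ be proportional to $\sigma^\circ+\sum\tau_k\delta_{x_k}$, where $\tau_k>0$. Identify $L^2(\sigma)$ with $L^2(\sigma^\circ)\oplus\ell^2$, and let $\chi_k$ be the normalized indicator of $x_k$.

In the basis $P_0,\chi_0,P_1,\chi_1,\dots$, multiplication by $\Delta$ differs from $W+W^*$ by an operator in $\HS$. Here $W=W^\circ\oplus(\pm1)$, the sign being that of $\Delta$ at the endpoint. This $W$ is a lower triangular isometry with $\dim\ker W^*=d$.

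On the other hand, orthonormalizing $1,\chi_0,x,\chi_1,x^2,\dots$ gives an RMP matrix with poles $\infty,x_0,\infty,x_1,\dots$. As $\sum_{j\ge k}\tau_j\to0$, the spans of the first $2k$ and $2k+1$ vectors of this basis tend to those of the first basis, independently of $\tau_0,\dots,\tau_{k-1}$. So if $\tau_k$ decreases fast enough, the two bases are related, up to phases, by a unitary operator in $1+\HS$. Thus the RMP matrix has property (M).

\emph{Density.} Let $\Delta(z)=z$. We may assume $s>0$, and we let $m$ have density proportional to $(4-x^2)^s$. Each site $n$ will be either \emph{free}, with $p_n=b_n=0$, or an \emph{$\varepsilon$-site}, with $p_n=1-2\varepsilon$ and $b_n=-\varepsilon^2$ for a small $\varepsilon>0$. There will be infinitely many free sites. Define
\[
f_n=\sqrt{1-p_n^2}\,e_n-p_nf_{n+1},\qquad Ve_n=p_ne_n+\sqrt{1-p_n^2}\,f_{n+1},
\]
and $A=V+V^*+\diag(b_n)$. By Lemma \ref{chain}, $V$ is a lower triangular isometry with $\ker V^*=\C f_0$.

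The vector $e_n$ is a Weyl vector at $\infty$ or at $p_n+1/p_n+b_n>2$, whereas $A\le2$. So the cyclic subspace of $f_n$ for $A_n$ contains $e_n$, then $f_{n+1}$, and by induction all of $\fh_n$. Thus $A$ is an RMP matrix. It has property (M) if $\sum b_n^2<\infty$.

Let $\mathfrak m_n=\langle(A_n-z)^{-1}f_n,f_n\rangle$. At an $\varepsilon$-site write $p=p_n$ and $z+\varepsilon^2=\zeta+1/\zeta$ with $|\zeta|<1$. The Schur complement formula gives
\[
\mathfrak m_n=p^2\mathfrak m_{n+1}+\frac{(1-p^2)(1+p\,\mathfrak m_{n+1})^2}{2p-\zeta-1/\zeta-(1-p^2)\mathfrak m_{n+1}},
\]
that is,
\[
\frac{\mathfrak m_n+\zeta}{\mathfrak m_n+1/\zeta}=\Big(\frac{\zeta-p}{1-p\zeta}\Big)^2\,\frac{\mathfrak m_{n+1}+\zeta}{\mathfrak m_{n+1}+1/\zeta}.
\]
Take $M$ such sites followed by free ones, and let $z=x+i0$ with $2-\varepsilon^2/2<x<2$. Then $|\mathfrak m_M|=1$, and $\zeta=1-t\varepsilon+O(\varepsilon^2)$ is real with $2^{-1/2}\le t\le1$. For small $\varepsilon$ the squared factor is therefore at most $\frac14$. It follows that $\pi\sigma'(x)\le|\mathfrak m_0+\zeta|\le4^{-M}$, and so
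\[
Z_m(A,\C f_0)\ge cM\varepsilon^{2+2s}-C,\qquad\text{while}\quad\sum b_n^2=M\varepsilon^4 .
\]

We now choose the sites in stages. Suppose that finitely many sites are fixed before stage $j$. By \eqref{Zstep}, placing them in front of any continuation changes $Z_m$ by an amount that is bounded independently of the continuation. Append $M=\lfloor2^{-j}\varepsilon^{-4}\rfloor$ $\varepsilon$-sites. Since $s<1$, for small $\varepsilon$ the free continuation has $Z_m>j$. By Lemma \ref{lsc} we can then append so many free sites that $Z_m>j$ for every continuation. The resulting matrix has $\sum b_n^2\le\sum2^{-j}<\infty$ and $Z_m=\infty$.
\end{proof}

\begin{remark}
Two questions are not settled here. We do not extend to general poles the theta function parametrization that \cite{Yu} gives for Jacobi coefficients. We also do not know whether every measure satisfying \eqref{weak} is the spectral measure of some RMP matrix with property (M).
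\end{remark}

\end{document}
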